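\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathrm{BB}}
\newcommand{\BP}{\mathrm{BB}^{+}}
\newcommand{\tim}{\mathtt{time}}
\newcommand{\spn}{\mathtt{span}}
\newcommand{\gap}{\mathtt{gap}}
\newcommand{\num}{\mathtt{num}}

\begin{document}
\title{Busy beavers and a constant number of extra states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many extra states does a Turing machine need in order to exceed a given
computable function of the running time of a halting $n$-state machine?
The published bound is $O(n/\log n)$. We show that a constant number suffices for:\\
(a) all machines on a one-way infinite tape;\\
(b) the machines on a two-way infinite tape which keep to one side of the
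starting cell, or whose blank gaps have bounded length.\\
Both results hold with a single tape and two symbols. It follows that
the inequality $\BB(n+1)>2^{\BB(n)}$, which Aaronson conjectured for the
two-way busy beaver function, holds for the one-way function at some point of
every interval of a fixed length. Aaronson's conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
In a programming language with an interpreter, a fixed number of extra symbols
is enough to run a given program, count its steps, and then wait for any
prescribed computable function of the count. This argument is not available for
the busy beaver function $\BB$ of Rad\'o \cite{Rado}, where the size of a program
is the number of states of a Turing machine. A machine that counts the steps of
another has to keep a counter on the same tape, and the usual simulation multiplies
the number of states by a constant. As a result, although $\BB$ dominates all
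computable functions, little is known about the relation between its values at
nearby arguments. Aaronson \cite[Conjecture 13]{Aaronson} conjectured that
$\BB(n+1)>2^{\BB(n)}$ for all large $n$. The published results do not give this
even with a constant in place of the $1$.

We consider the problem with a constant number of extra states for:
\begin{itemize}
\item[(a)] machines whose tape is infinite in one direction;
\item[(b)] machines whose tape is infinite in both directions.
\end{itemize}
In case (a) we solve it, with any computable function in place of the exponential.
In case (b), which is the setting of Rad\'o and Aaronson, our solution is partial:
it does not cover machines that travel very far in both directions and also
leave very long blank gaps. In neither case do we reduce the constant to $1$.
The proofs neither simulate the given machine nor count its steps. They alter
one of its instructions, so that each use of it calls a routine which
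measures the occupied part of the tape, waits for a long time, and puts everything back.

Section \ref{se:back} fixes the machine models and collects three elementary facts.
In Section \ref{se:growth} we review the known bounds and state our results.
The theorem for the one-way tape is proved in Section \ref{se:proof}, and
Section \ref{se:two} adapts the construction to the two-way tape.

\section{Background on Turing machines and busy beavers}\label{se:back}
\subsection{The machines and their running times}
Fix $k\geq 2$. All constants below may depend on $k$, and the classical case is $k=2$.
A machine has one tape and the symbols $0,\dots,k-1$. The symbol $0$ is the
{\em blank}, and may be written like any other. For each state and symbol the machine
has an {\em instruction}, which writes a symbol, moves the head one cell to the left or
right, and then enters a state or halts. A cell is {\em scanned} when an instruction is
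executed on it. We say that $M$ is {\em halting} if it halts when started at
cell $0$ of a blank tape. In this case $\tim(M)$ is the number of instructions that
it executes, and the {\em configurations of $M$} are those in which these
instructions are executed.

The {\em two-way tape} has a cell for each integer. We let $\BB(n)$ be the largest
running time of a halting $n$-state machine on this tape, and call a machine that
attains it a {\em champion}. The {\em one-way tape} has cells $0,1,2,\dots$, and a
move to the left from cell $0$ leaves the head in place. This is the convention of
\cite{Sipser}. We write $\BP(n)$ for the corresponding maximum, which is called
$\mathrm{BB\_SI}$ in \cite{Wiki}. We do not treat the variant of Walsh \cite{Walsh},
where a machine halts by falling off the tape.

Both functions are nondecreasing, and their values at $n$ are at least $n$.
We use Rad\'o's theorem \cite{Rado} that for each computable $h$ we have
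$\BB(n)>h(n)$ for all large $n$. We also need the following weaker fact for both tapes.

\begin{lem}\label{le:dom}
For each computable $h$ there is $c$ such that $\BB(n+c)>h(n)$ and
$\BP(n+c)>h(n)$ for all $n\geq 1$.
\end{lem}
\begin{proof}
Use $n+1$ states to write $01^n$. Then pass to a fixed machine which
computes $h(n)+1$ in unary from this word and halts.
\end{proof}

\subsection{Space and the end of the tape}
A cell is {\em occupied} in a configuration if it is nonblank or is under the head.
For a halting machine $M$ on the two-way tape, let $\spn(M)$ be the least $s$ such that
in each configuration of $M$ the occupied cells lie in some interval of $s$ cells.
On the one-way tape let $\spn(M)$ be the number of cells that $M$ scans.

\begin{lem}\label{le:span}
If $M$ is a halting $n$-state machine and $\spn(M)\leq s$ then
$\tim(M)\leq\max\{n^2,\ s^2k^{2s}\}$.
\end{lem}
\begin{proof}
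Let $t=\tim(M)$. The configurations of $M$ are distinct, and on the two-way tape
they are distinct even up to translation. Hence $t\leq nsk^s$. If $t>n^2$ this gives
$t\leq\sqrt{t}\,sk^s$.
\end{proof}

\begin{lem}\label{le:end}
On the one-way tape a fixed machine can decide whether the head is on cell $0$,
leaving the tape and the head as it found them.
\end{lem}
\begin{proof}
Let the head be on cell $p$. Save the symbols of cells $p,p+1$ in the finite control
and replace them by $0,1$. From $p$ move left and then right, without changing
any symbol. If $p>0$ the head is now on $p$ and reads $0$. If $p=0$ it is on $p+1$ and
reads $1$. In both cases the machine knows its position relative to $p$, so it can
restore the two symbols and return to $p$.
\end{proof}

\section{Measuring the growth of busy beaver functions}\label{se:growth}
\subsection{Known bounds on the number of extra states}
Let $f$ be a computable function. Our starting point is the following question.
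\begin{equation}\label{eq:qmain}
\parbox{10cm}{How large must $r$ be in order that $\BB(n+r)>f(\BB(n))$?}
\end{equation}
The earlier answers go through the function $\num(n)$, the largest number that
an $n$-state machine can leave in unary on an otherwise blank tape. Such an output can
be passed to a machine for $f$, at the cost of a constant number of states.
Ben-Amram, Julstrom and Zwick \cite{BJZ} showed that for two symbols
$\BB(n)\leq\num(3n+6)$. Ben-Amram and Petersen \cite{BP} reduced the argument on the
right to $n+o(n)$, using a machine that interprets an encoded transition table.
Their construction answers \eqref{eq:qmain} with $r=O(n/\log n)$; see also
\cite{Aaronson}. We know of no better published bound for either kind of tape.
A survey of such inequalities can be found in \cite{Michel}.

For constant $r$ the known gains are much smaller. Aaronson \cite{Aaronson} reports
observations of B.~Smith that one extra state adds at least three steps, and that
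two extra states gain a factor $1+\Omega(1/n)$. The idea of gaining time by inserting
a harmless delay into an instruction comes from there. The principle of working in
memory that must afterwards be restored is also well known, from reversible
computation \cite{Bennett} and catalytic computation \cite{Catalytic}.
We need a delay of a different kind. It must have a fixed number of states and be
harmless wherever it is called. Moreover, on at least one call it must last for
an arbitrary computable function of the space used by the machine.

\subsection{Machines on a one-way tape}
On the one-way tape such a delay always exists. This gives the best possible order
of magnitude in the analogue of \eqref{eq:qmain}.

\begin{thm}\label{th:one}
For every computable function $f$ there is a constant $c$ such that
$\BP(n+c)>f(\BP(n))$ for all $n\geq 1$.
\end{thm}

\noindent
The proof is given in Section \ref{se:proof}. The theorem also bears on consecutive values.
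\begin{equation}\label{eq:qone}
\parbox{10cm}{How often does a single extra state give an exponential increase?}
\end{equation}
This happens infinitely often, since otherwise the function would have a
computable upper bound. For $\BP$ we can now show that it happens for a positive
proportion of all $n$.

\begin{coro}\label{co:synd}
For every computable $f$ there is $d$ such that each interval of $d$ consecutive
positive integers contains some $n$ with $\BP(n+1)>f(\BP(n))$.
\end{coro}
\begin{proof}
We may assume that $f$ is nondecreasing and $f(x)\geq x$. Let $f^{(i)}$ be the $i$th
iterate of $f$, and let $c\geq 1$ be given by Theorem \ref{th:one} for
$g(x)=f^{(x)}(x)$. Suppose that $n\geq c$ and that the required inequality fails at
each of $n,\dots,n+c-1$. Since $\BP(n)\geq c$ we get
\[
\BP(n+c)\leq f^{(c)}(\BP(n))\leq g(\BP(n)),
\]
contrary to the choice of $c$. So we may take $d=2c$.
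\end{proof}

\subsection{Machines on a two-way tape}
Let $M$ be a halting machine on the two-way tape, and let $[-\ell(M),r(M)]$ be the
interval of cells that it scans. Let $\gap(M)$ be the largest number of cells that
lie strictly between two consecutive occupied cells in a configuration of $M$
(or $0$ if two cells are never occupied at once). Put
\[
w(M)=\min\{\ell(M),\ r(M),\ \gap(M)\}.
\]
The next theorem bounds the number of extra states in terms of $w(M)$ alone.
The dependence is as slow as the inverse of the busy beaver function.

\begin{thm}\label{th:two}
For every computable $f$ there is a constant $c$ such that for all $n,m\geq 1$ and
every halting $n$-state machine $M$ with $w(M)\leq\BB(m)$,
\[
\BB(n+cm)>f(\tim(M)).
\]
\end{thm}

\noindent
The proof is given in Section \ref{se:two}. In particular, a constant number of
states suffices against every class of machines on which $w$ is bounded.
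A computable bound on $w$ is almost as good.

\begin{coro}\label{co:slow}
Let $f,g,h$ be computable, with $g$ nondecreasing and unbounded. For all large $n$,
every halting $n$-state machine $M$ with $w(M)\leq h(n)$ satisfies
$\BB(n+g(n))>f(\tim(M))$.
\end{coro}
\begin{proof}
Let $c\geq 1$ be as in Theorem \ref{th:two} and let $m(n)=\lfloor g(n)/c\rfloor$.
The function $H(m)=\max(\{0\}\cup\{h(n)\mid m(n)\leq m\})$ is computable.
By Rad\'o's theorem, $\BB(m(n))\geq H(m(n))\geq h(n)$ for all large $n$.
Now apply Theorem \ref{th:two} with $m=m(n)$.
\end{proof}

\noindent
For example, let $h$ be Ackermann's function and let $g$ be its inverse.
Then for each large $n$ one of two things happens. Either
$\BB(n+g(n))>2^{\BB(n)}$, or every $n$-state champion travels more than $h(n)$ cells in
each direction and also creates a blank gap of more than $h(n)$ cells.

\section{Proof of Theorem \ref{th:one}}\label{se:proof}
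We may assume that $f$ is nondecreasing. Put $b=22$ and define
\begin{equation}\label{eq:F}
s_j=2b(j+1),\qquad F(j)=f\bigl(s_j^2\,k^{2s_j}\bigr)+1 .
\end{equation}
We describe the construction for both kinds of tape, since it will be used again in
Section \ref{se:two}.

\subsection{Detours}
A {\em detour} is a machine $D$ with a distinguished exit state. We write $|D|$ for its
number of states. It is {\em harmless} on a given tape and head position if, when
started there, it reaches the exit state with the same tape and head position.

Let $e$ be the instruction of a machine $M$ for some state and some symbol $a$.
The machine $M[e,D]$ has the states of $M$ and of $D$, along with one more.
In place of $e$, it moves right into the additional state and then moves left into
the start state of $D$, without changing any symbol. The exit state of $D$ has the
original instruction $e$ for the symbol $a$. All other instructions of $M$ and $D$
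are unchanged. The following is immediate by induction on the steps of $M$.
\begin{equation}\label{eq:insert}
\parbox{10.5cm}{If $D$ is harmless at every use of $e$ in a halting run of $M$, then
$M[e,D]$ performs the same run, with a run of $D$ inserted at each use of $e$.
In particular, it halts.}
\end{equation}
We refer to these runs of $D$ as {\em calls}. A detour remembers nothing between
calls. So it cannot know which call is the important one, and it cannot verify that
the tape on its right is entirely blank.

\subsection{Folding the tape}
Suppose that a call begins with the head on cell $p$. For $i\geq 1$ consider the blocks
\[
L_i=[\,p-ib,\ p-(i-1)b\,),\qquad R_i=[\,p+(i-1)b,\ p+ib\,).
\]
A block is {\em blank} if all of its cells are blank at the beginning of the call.
Let $u_i=0$ if $L_i$ is blank, and $u_i=1$ otherwise.

If at least one of $L_i,R_i$ is blank then the contents of the pair can be stored in
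half of its cells, together with one bit. The remaining cells become workspace.
To be precise, let $\Gamma=\{0,\dots,k-1\}^6$, viewed as an alphabet with six tracks.
A {\em record} consists of a {\em work symbol} from $\Gamma$ and five bits, so it fits
in $11=b/2$ cells. Let $v$ be the contents of the nonblank block of the pair, or $0^b$ if
both are blank. To {\em fold} the pair we do the following.
\begin{itemize}
\item Write the first half of $v$ in the first half of $L_i$, and the second half of
$v$ in the first half of $R_i$.
\item Write a record in the second half of each of the two blocks.
\end{itemize}
Two bits of the record in $R_i$ say which of $L_i,R_i$ were blank; one of them is $u_i$.
The other three bits of a record are marks called {\em first}, {\em last} and {\em top}.
The original contents of a pair can be recovered from its folded contents.

At any point of the construction the folded pairs are those with $i\leq j$, for
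some $j\geq 0$ which we call the {\em radius}. Their union is an interval,
the {\em zone}. If $j\geq 1$, the only block marked {\em first} is $R_1$ and the only
blocks marked {\em last} are $L_j$ and $R_j$. The detour keeps the offset of the head
within a block in its finite control. So it can cross the zone in either direction
and find $R_1$, by reading only records that it has written itself. In particular,
no pattern written by $M$ can be mistaken for a mark.

Two auxiliary machines are run on the work symbols. The first is a fixed machine
$G$ with alphabet $\Gamma$ and a one-way tape, which on input $1^j$ halts after at least
$F(j)$ steps. It exists since $F$ is computable. The second is a {\em test} $T$.
By this we mean a machine with alphabet $\Gamma$ which receives a nonempty binary word,
senses its two ends, stays between them, and always accepts or rejects.

\subsection{Construction of the detour}\label{subse:con}
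The detour $D_T$ starts with radius $j=0$ and proceeds as follows.
\begin{enumerate}
\item If the tape is one-way and $p-jb<b$, go to (5).
\item Read $L_{j+1}$ and $R_{j+1}$ into the finite control. If neither is blank, go to (6).
\item Fold this pair, move the marks {\em last} to it, and increase $j$ by $1$.
\item Run $T$ on $u_1\dots u_j$, using the work symbols of $R_1,\dots,R_j$ as its tape.
If it accepts go to (5), and otherwise go to (1).
\item If $j=0$ go to (6). Otherwise write $1^j$ in the work symbols of
$R_1,\dots,R_j$, mark $R_j$ as {\em top}, and run $G$ on these symbols.
Whenever $G$ is about to move right from the {\em top} block, inspect the next block.
If it is blank, give it a record with a blank work symbol, move the mark {\em top}
to it and continue. If it is not blank, abandon the run of $G$.
When $G$ halts or is abandoned, erase all records to the right of $R_j$ and go to (6).
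\item Restore the folded pairs to their original contents, from the outermost to the
innermost. Return to cell $p$ and exit.
\end{enumerate}
Steps (1)--(4) are the {\em loop}. We say that the loop {\em succeeds at radius $j$}
if it passes to (5) with this radius, and that it {\em collides} if it passes from (2)
to (6). Its course is determined by the contents of the tape at the beginning of the call.

\subsection{Verification}
\begin{lem}\label{le:det}
There is a constant $c_1$, depending only on $f$, such that the following hold
for every test $T$.
\begin{itemize}
\item[(a)] $D_T$ can be implemented with at most $c_1|T|$ states.
\item[(b)] If the loop terminates then the call is harmless.
\item[(c)] If the loop succeeds at a radius $j\geq 1$ and $R_i$ is blank for all $i>j$,
then the call takes at least $F(j)$ steps.
\end{itemize}
\end{lem}
\begin{proof}
(a) The radius is represented only by the marks on the tape. Step (1) is carried out by
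trying to move $b$ cells to the left of the zone (or of $p$, if $j=0$), applying
Lemma \ref{le:end} before each move. Folding or restoring a pair involves carrying at
most $2b$ symbols across the zone and updating a bounded number of marks.
In (5), the records to be erased extend from the {\em top} block leftwards to the block
marked {\em last}. In (6), the marks {\em last} are moved inwards after each pair, and
the final pair is recognized by the mark {\em first}. All of this needs a fixed number of
states. Finally, each state of $T$ or $G$ is simulated with a bounded number of states,
since $b$ and $\Gamma$ are fixed.

(b) Step (5) terminates because $G$ halts on each input $1^j$. Outside the zone it
writes only in blocks that it has found to be blank, and it makes them blank again.
Inside the zone, steps (4) and (5) change only work symbols and the mark {\em top}.
So the stored words $v$ and the bits that say which blocks were blank are intact when
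(6) begins, and (6) restores the zone. Cell $p$ is the first cell of $R_1$.
If no pair was folded, the head has stayed within a bounded distance of $p$ and returns
by counting in the finite control.

(c) In this case the run of $G$ on $1^j$ is never abandoned.
\end{proof}

The next lemma converts a long call into the required inequality.
It holds for either tape, with $\BP$ in place of $\BB$ in the one-way case.

\begin{lem}\label{le:fin}
There is a constant $c_0$, depending only on $f$, with the following property.
Let $M$ be a halting $n$-state machine with $\spn(M)\leq s_j$, and let $q\geq 0$.
Suppose that $j=0$, or that some halting machine with at most $n+q$ states runs for at
least $F(j)$ steps. Then $\BB(n+q+c_0)>f(\tim(M))$.
\end{lem}
\begin{proof}
By Lemma \ref{le:dom} choose $c_0$ such that $\BB(n+c_0)>f(n^2)+F(0)$ for all $n$.
By Lemma \ref{le:span} and \eqref{eq:F}, either $f(\tim(M))\leq f(n^2)$ or
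$f(\tim(M))<F(j)$. The choice of $c_0$ deals with the first case, and with the second
when $j=0$. In the remaining case $\BB(n+q)\geq F(j)>f(\tim(M))$.
\end{proof}

We can now prove the theorem. Let $M$ be an $n$-state machine on the one-way tape with
$\tim(M)=\BP(n)$. Let $S$ be the rightmost cell that it scans, and let $e$ be the
instruction that it executes when it scans $S$ for the first time.
Let $T$ be the test that rejects every word, and consider $M[e,D_T]$.

Because of step (1), the loop of a call at $p$ terminates with radius at most
$\lfloor p/b\rfloor$. So every call is harmless, and $M[e,D_T]$ is halting by
\eqref{eq:insert}. When $M$ first scans $S$, all cells from $S$ onwards are blank.
Hence in the corresponding call every $R_i$ is blank. The loop does not collide, so it
succeeds at radius $j=\lfloor S/b\rfloor$. If $j\geq 1$, this call takes at least $F(j)$
steps by Lemma \ref{le:det}(c). Moreover
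\[
\spn(M)=S+1\leq b(j+1)\leq s_j .
\]
Lemma \ref{le:fin} with $q=|D_T|+1$ gives $\BP(n+q+c_0)>f(\BP(n))$.
Since $q$ and $c_0$ do not depend on $n$, this proves Theorem \ref{th:one}.

\section{Detours on the two-way tape}\label{se:two}
In this section we prove Theorem \ref{th:two}, keeping the notation of
Section \ref{se:proof}. Step (1) of the construction no longer applies, so the test
has to stop the loop. It must do so on every call that does not collide, but on some
call it must not do so too early. Let $M$ be a halting $n$-state machine with
$w(M)\leq\BB(m)$. Exchanging left and right in all instructions exchanges $\ell(M)$ and
$r(M)$, and preserves $\tim(M)$, $\spn(M)$ and $\gap(M)$. We call this {\em reflection}.
There are two cases.

\subsection{Machines with short gaps}
Assume that $\gap(M)\leq\BB(m)$. Consider the first configuration of $M$ in which the
least interval containing the occupied cells has length $\spn(M)$.
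This interval can only grow when the head steps out of it. So in this configuration
the head is on a blank cell at one end of the interval; this is also true if it is the
initial configuration. By reflection we may assume that it is the right end.
Let $e$ be the instruction that is executed there.

\medskip\noindent{\em Construction.}
On input $u_1\dots u_j$, the test $T$ puts $t=\lfloor j/2\rfloor$. It accepts if a fixed
$m$-state champion halts within $t$ steps and the last $t$ letters of the input are $0$.
In $t$ steps the champion scans only cells at distance less than $t$ from its starting
cell. So it can be simulated from the middle of the input, with separate tracks for its
tape, its head and a unary step counter. Hence $|T|=O(m)$. We use the machine $M[e,D_T]$,
which has $n+O(m)$ states.

\medskip\noindent{\em Verification.}
At each call only finitely many $u_i$ are nonzero, so $T$ accepts $u_1\dots u_j$ for all
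large $j$. Hence every call is harmless and $M[e,D_T]$ is halting.
In the call at the chosen configuration every $R_i$ is blank, so the loop succeeds at
some radius $j\geq 1$ and the call takes at least $F(j)$ steps.
Since $T$ accepted, $t=\lfloor j/2\rfloor\geq\BB(m)$ and the blocks
$L_{j-t+1},\dots,L_j$ are blank. They form an interval of $tb>\gap(M)$ unoccupied cells to
the left of the head. Therefore no cell to the left of them is occupied, and
$\spn(M)\leq jb+1\leq s_j$. The conclusion follows from Lemma \ref{le:fin}.

\subsection{Machines with a short side}
Now assume that $\min\{\ell(M),r(M)\}\leq\BB(m)$. By reflection we may assume that
$\ell(M)\leq r(M)$. Put $S=r(M)$, so that $\spn(M)\leq 2S+1$.
Here the gaps may be arbitrarily long, so a call at cell $S$ may stop at a gap
close to $S$. We choose a call from which no gap is long enough to be misleading.

\medskip\noindent{\em Construction.}
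Our machine begins by writing a single $1$, the {\em sentinel}, and placing the head more
than $\BB(m)$ cells to the right of it, on an otherwise blank tape. This takes $O(m)$
states. Indeed, the usual simulation of an $m$-state champion with a step counter
produces a block of $\BB(m)+1$ ones, and we erase all of it except its leftmost cell
while moving right. From then on we number the cells so that the head is on cell $0$.
Since $\ell(M)\leq\BB(m)$, the run of $M$ from this position never scans the sentinel
and is the same as its run on the blank tape.

Let $\tau$ be the time at which this run first scans $S$. Call $x\in[0,S]$
{\em admissible} if $x=S$ or
\begin{equation}\label{eq:adm}
\text{all cells of }[\,x-(S-x)-b,\ x\,)\text{ are blank at time }\tau .
\end{equation}
Let $x$ be the least admissible number and put $d=S-x$. Let $\tau'\leq\tau$ be the last
time up to $\tau$ at which the head is on $x$, and let $e$ be the instruction executed
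at time $\tau'$.

The test $T$ accepts $u_1\dots u_j$ if some letter is $1$ and $j\geq 4i$, where $i$ is
the position of the last such letter. It has a fixed number of states.
After placing the sentinel we run $M[e,D_T]$. In total there are $n+O(m)$ states.

\medskip\noindent{\em Verification.}
At each call the sentinel is to the left of the head. So some $u_i$ is $1$, and only
finitely many are. Hence $T$ accepts $u_1\dots u_j$ for all large $j$, every call is
harmless, and our machine is halting.

\begin{lem}\label{le:good}
In the call at time $\tau'$ the loop succeeds at a radius $j$ such that $jb>2S$,
and $R_i$ is blank for all $i>j$.
\end{lem}
\begin{proof}
Between $\tau'$ and $\tau$ the head of $M$ does not go to the left of $x$. So the cells to
the left of $x$ have the same contents at these two times. Also, all cells from $S$
onwards are blank at time $\tau'$. Hence
\begin{equation}\label{eq:right}
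R_i\text{ is blank whenever }(i-1)b\geq d .
\end{equation}
Suppose that $R_i$ is not blank. Then $d>0$, so $x$ satisfies \eqref{eq:adm}.
Moreover $ib<d+b$, so $L_i\subseteq[x-d-b,x)$ and $L_i$ is blank.
Thus the loop does not collide, and it succeeds at some radius $j$.

Let $i\leq j$ be largest such that $L_i$ is not blank. Since $T$ accepted, $i$ exists and
$j\geq 4i$. We have $d<ib$: this is trivial if $d=0$, and follows from \eqref{eq:adm}
otherwise. Put $y=x-ib$. The blank blocks $L_{i+1},\dots,L_{4i}$ cover $[y-3ib,y)$, and
\[
(S-y)+b=d+ib+b\leq 3ib .
\]
So if $y\geq 0$ then $y$ is admissible, contrary to the minimality of $x$.
Therefore $x<ib$, and $S=x+d<2ib\leq jb/2$. Finally $jb>d$, so the last assertion
follows from \eqref{eq:right}.
\end{proof}

By Lemmas \ref{le:good} and \ref{le:det}(c), our machine runs for at least $F(j)$ steps,
where $\spn(M)\leq 2S+1\leq jb\leq s_j$. An application of Lemma \ref{le:fin} completes
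this case, and with it the proof of Theorem \ref{th:two}.

\subsection{The remaining machines}
Suppose that a call finds a short word surrounded by a long stretch of blanks on both
sides. This may be the whole tape, in which case the search has to be given up.
It may also be a small part of a very large configuration, in which case the search
should continue. The end of the one-way tape, the bound on the gaps and the sentinel
are three ways of resolving this ambiguity. We have no such device for an arbitrary
machine on the two-way tape, and we leave the following question open.
\begin{equation}\label{eq:qopen}
\parbox{10cm}{Is there a constant $c$ such that $\BB(n+c)>2^{\BB(n)}$ for all $n$?}
\end{equation}
By Theorem \ref{th:two}, the answer is positive if $w$ is bounded on some sequence
of champions, one for each $n$.

\end{document}
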